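\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hg}{\hat g}
\newcommand{\BW}{\Lambda_{16}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Weyl}{Weyl}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{\Large Extra Automorphisms of the Vertex Operator Algebra $V_L^{\hat g}$\\ for a fixed-point free isometry $g$ of arbitrary order}
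\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be an even lattice without roots and $g$ a fixed-point free isometry of any order $n$. We ask when the orbifold $V_L^{\hat g}$ has automorphisms that do not come from $V_L$. The answer was known for prime $n$. We give a necessary and sufficient condition for every $n$, apart from one borderline case in which a twisted module has conformal weight exactly $1$. We settle the borderline case as well when $n$ is prime to $6$ and when all nontrivial powers of $g$ are fixed-point free. For generic pairs $(L,g)$ we also compute the order of the automorphism group and solve the isomorphism problem.
\end{abstract}

\section*{Introduction}

Let $V_L$ be the vertex operator algebra (VOA) of a positive-definite even lattice $L$, and let $\hg\in\Aut(V_L)$ be a lift of an isometry $g$ of order $n$. We assume that $L$ has no roots and that $g$ is fixed-point free. This means exactly that the fixed-point subVOA $W=V_L^{\hg}$ has $W_1=0$. The normalizer of $\la\hg\ra$ in $\Aut(V_L)$ acts on $W$. An automorphism of $W$ that does not arise in this way is called \emph{extra}.

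For $n=2$, Shimakura \cite{Sh} proved that extra automorphisms exist if and only if $L$ is obtained by Construction B. Lam and Shimakura \cite{LS} extended this to prime $n$, where two further coinvariant lattices of the Leech lattice appear. For composite $n$, there are a sufficient condition \cite{LS} and computations for particular lattices \cite{BLS}. Chen and Lam \cite{CL1,CL2} studied \emph{completely} fixed-point free isometries, those whose nontrivial powers are all fixed-point free.

In this paper $n$ is arbitrary. For an isometry $\phi$ with eigenvalues $e^{2\pi it_j}$, $0\le t_j<1$, set
\[
\rho(\phi)=\frac14\sum_j t_j(1-t_j).
\]
We consider three conditions on $(L,g)$.
\begin{itemize}
\item[(B)] There are a prime $p\mid n$ and an even lattice $N\supset L$ of index $p$ such that $(1-g)N\subset L$ and $g^{n/p}$ lies in the Weyl group of $N$.
\item[(R)] Some $\phi\in\la g\ra\setminus\{1\}$ acts trivially on $L^*/L$ and has $\rho(\phi)=1-1/|\phi|$.
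\item[(E)] Some $\phi\in\la g\ra$ acts trivially on $L^*/L$ and has $\rho(\phi)=1$.
\end{itemize}
Condition (B) is Construction B for the coinvariant lattice of $g^{n/p}$, with a $g$-invariant frame (Proposition \ref{PConstB}). In (R) and (E), the coinvariant lattice of $\phi$ has rank at most $28$.

Our main result is that \emph{each of (B) and (R) gives an extra automorphism, and an extra automorphism implies (B), (R) or (E)} (Theorem \ref{TMain1}). So when (E) fails, extra automorphisms exist if and only if (B) or (R) holds. For generic pairs we also find generators and the order of $\Aut(W)$, and we show that $W$ determines $(L,\la g\ra)$ (Theorem \ref{TMain2}).

We obtain complete classifications, with no hypothesis on (E), in two settings.
\begin{itemize}
\item If $n$ is prime to $6$, extra automorphisms come only from (B) and from five classes of isometries of the Leech lattice (Theorem \ref{TSix}).
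\item If $g$ is completely fixed-point free, they come only from (B), from (R), and from one further family of index two sublattices of the Barnes--Wall lattice (Theorem \ref{TCfpf}).
\end{itemize}
The last family shows that (E) cannot be removed from the main result. The second classification also corrects the main theorems of \cite{CL1,CL2} as stated in the arXiv versions; Example \ref{ERank2} is a counterexample of rank two.

One case remains open: (E) holds, (B) and (R) fail, $\gcd(n,6)>1$, and $g$ is not completely fixed-point free. Extra automorphisms can occur there (Example \ref{ESix}), and we have no criterion for them.

\medskip

The method starts from that of \cite{Sh}. The eigenspaces of $\hg$ on $V_L$ form a cyclic group $H$ of simple currents of $W$, and an automorphism is extra exactly when it moves $H$. Instead of comparing graded dimensions, we form the extension of $W$ generated by $H$, or by a part of $H$, together with a conjugate $H'$. There are three steps.
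\begin{enumerate}[(1)]
\item If $H'$ consists of untwisted modules, the extension is a lattice VOA $V_N$. A power of $\hg$ is inner on $V_N$, and a torus element carries $H$ to $H'$. This extends the triality of \cite{FLM} and the construction in \cite{LS}.
\item A simple current of conformal weight less than $1$ gives a reflection. We construct it from an $\mathfrak{sl}_2$, an idea due to Paquette, Persson and Volpato \cite{PPV} and developed in \cite{Vo}.
\item If $H'$ contains twisted modules and (B) fails, we show that a generator of $H'$ lies in a twisted module containing vectors of momentum zero. This forces (R) or (E).
\end{enumerate}

Section \ref{SPre} collects known facts and four lemmas. Section \ref{SW} describes the simple currents of $W$ and constructs automorphisms. Section \ref{SAut} studies the orbit of $H$ and proves the main results. Section \ref{SEx} contains the two classifications and examples.

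\medskip

Lattices are positive-definite unless stated otherwise. We write $D(N)=N^*/N$, and $\Weyl(N)$ for the group generated by the reflections in the roots of $N$. For an isometry $\phi$ of $N$, the fixed sublattice is $N^\phi$ and the coinvariant lattice $N_\phi$ is its orthogonal complement in $N$. Since $(1-\phi)N^*=(1-\phi)(N_\phi)^*$, the isometry $\phi$ is trivial on $D(N)$ if and only if it is trivial on $D(N_\phi)$. We denote the Leech lattice by $\Lambda$, the Barnes--Wall lattice of rank $16$ by $\BW$, and the $d$-th cyclotomic polynomial by $\Phi_d$.

\section{Preliminaries}\label{SPre}

In this section, we state the results that we quote and prove some lemmas on lattices and lattice VOAs.

\subsection{Simple currents and extensions}

Let $V$ be a strongly rational VOA whose irreducible modules other than $V$ have positive conformal weight. The simple currents of $V$ form a finite abelian group $J(V)$, which we write additively. The conformal weight defines a quadratic form $q(X)=\wt(X)\bmod\Z$ on it. For $Y\in J(V)$ and an irreducible module $M$, put
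\[
b(Y,M)=\wt(Y\boxtimes M)-\wt(Y)-\wt(M)\in\Q/\Z .
\]
Then $b(Y,X\boxtimes M)=b(Y,X)+b(Y,M)$ for $X\in J(V)$. An automorphism $\tau$ of $V$ acts on modules by $M\mapsto M^\tau$ and preserves $q$ and $b$. We use the following facts from \cite{CKL,DM,Ya} and \cite[Theorem 3.3]{Sh}. Let $I\subset J(V)$ be a subgroup on which $q$ vanishes.
\begin{itemize}
\item[(S1)] The sum $V[I]=\bigoplus_{X\in I}X$ has a unique structure of a simple VOA extending $V$, and it is strongly rational. The automorphisms of $V[I]$ that are trivial on $V$ form the dual group $\hat I=\Hom(I,\C^\times)$.
\item[(S2)] For $Y\in J(V)$, the sum $\bigoplus_{X\in I}(Y+X)$ is the unique irreducible twisted $V[I]$-module containing $Y$. It is twisted by $e^{2\pi i b(Y,\cdot)}\in\hat I$.
\item[(S3)] Every $\tau\in\Aut(V)$ extends to an isomorphism between $V[I^\tau]$ and $V[I]$. The stabilizer of $I$ in $\Aut(V)$ is $N_{\Aut(V[I])}(\hat I)/\hat I$.
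\end{itemize}

\subsection{Automorphisms of lattice VOAs}

Let $N$ be an even lattice. The Lie algebra $\g_N=(V_N)_1$ is reductive, with Cartan subalgebra $\h=\C\otimes N$. An automorphism of $V_N$ is \emph{inner} if it lies in the group generated by the $\exp(v_0)$, $v\in\g_N$. An automorphism preserving $\h$ induces an isometry of $N$, and is called a \emph{lift} of it. Every isometry has lifts, and the lifts of the identity are the maps $\sigma_x=\exp(2\pi ix_0)$, $x\in\h$. A lift is inner if and only if its isometry lies in $\Weyl(N)$. See \cite{DN}.

We also need the following consequence of \cite[Lemma 8.1]{Kac}.
\begin{itemize}
\item[(L)] Let $a$ be an automorphism of finite order of a reductive Lie algebra $\g$. Then $\g^a$ is reductive. If $\g^a$ is abelian, its centralizer in $\g$ is a Cartan subalgebra. In particular, $\g^a=0$ implies that $\g$ is abelian.
\end{itemize}

The next lemma is known (cf.\ \cite{LS}).

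\begin{lem}\label{LOrder}
Let $g$ be a fixed-point free isometry of $N$. Any two lifts of $g$ are conjugate by some $\sigma_x$, and they have the same order as $g$.
\end{lem}

\begin{proof}
The first claim follows from $\sigma_x\hg\sigma_x^{-1}=\sigma_{(1-g)x}\hg$. Let $n=|g|$ and $\hg^n(e^\alpha)=c\,e^\alpha$. In the twisted group algebra of $N$, the product $z=e^\alpha\hg(e^\alpha)\cdots\hg^{n-1}(e^\alpha)$ is a nonzero scalar. The product of its last $n-1$ factors is a multiple of $e^{-\alpha}$, so it commutes with $e^\alpha$. Hence $z=\hg(z)=cz$, and $c=1$.
\end{proof}

\begin{lem}\label{LInner}
Let $a\in\Aut(V_N)$ have finite order, and suppose that $\fs=\g_N^a$ is abelian. If $a^k$ is inner, then $a^k=\exp(2\pi iy_0)$ for some $y\in\fs$.
\end{lem}

\begin{proof}
By (L) and the conjugacy of Cartan subalgebras, we may assume that the centralizer of $\fs$ is $\h$. Then $a$ lifts an isometry $\bar a$ with $\h^{\bar a}=\fs$, and no root vanishes on $\fs$. The element $\bar a^k$ of $\Weyl(N)$ fixes a regular vector, so it is trivial. Thus $a^k=\sigma_x$ for some $x\in\h$. Lemma \ref{LOrder}, applied to $N_{\bar a}$, gives $(x,N_{\bar a})\subset\Z$. Since $N_{\bar a}=N\cap\fs^\perp$ is primitive in $N$, we get $x\in N^*+\fs$.
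\end{proof}

\subsection{Twisted modules and the Leech lattice}

Let $\hat\phi$ be a lift of $\phi\in O(N)$, and suppose that both have order $m$. Let $P_\phi$ be the orthogonal projection onto $\R\otimes N^\phi$, and let $T$ be an irreducible $\hat\phi$-twisted $V_N$-module. The weights of $\h^\phi$ on $T$ are called \emph{momenta}. The following facts are in \cite{Le,DL,BK}; a change of lift only translates the momenta.
\begin{itemize}
\item[(T1)] The momenta form a coset of $P_\phi(N)$ in $\R\otimes N^\phi$. The lowest $L_0$-weight among the vectors of momentum $\mu$ is $\rho(\phi)+(\mu,\mu)/2$. All $L_0$-weights of $T$ are congruent modulo $\frac1m\Z$.
\item[(T2)] Suppose that $\phi$ is trivial on $D(N)$ and that $0$ is a momentum. Put $S=N_\phi/(1-\phi)N^*$. The lowest weight space of $T$ has dimension $|S|^{1/2}$. The weight-preserving modes of the $e^\alpha$, $\alpha\in N_\phi$, give a basis of its endomorphism algebra, indexed up to scalars by $S$.
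\end{itemize}

Let $\rad(d)$ be the product of the primes dividing $d$, and $\omega(d)$ their number. Part (1) of the next lemma also appears in \cite{CL2}.

\begin{lem}\label{LRho}
Let $\phi$ be an isometry of order $m$ of a lattice $N$.
\begin{enumerate}[{\rm(1)}]
\item Each factor $\Phi_d$, $d>1$, of the characteristic polynomial contributes
\[
\frac{\deg\Phi_d}{24}\Big(1-(-1)^{\omega(d)}\frac{\rad(d)}{d^2}\Big)
\]
to $\rho(\phi)$. In particular, $\rho(\phi)\le1$ implies $\rank N_\phi\le28$.
\item If $m\rho(\phi)\in\Z$ and $j$ is odd, then $|\phi^j|\,\rho(\phi^j)\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The roots of $x^t-1$ contribute $(t-1/t)/24$, and the formula follows by M\"obius inversion. The expression in parentheses is at least $5/6$.

(2) Put $m'=|\phi^j|$. A pair of eigenvalues $e^{\pm2\pi it}$ contributes $t(1-t)/2$ to $\rho(\phi)$. With $u=\lfloor jt\rfloor$, its contribution to $\rho(\phi^j)$ is
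\[
\frac{(jt-u)(1-jt+u)}2=j^2\,\frac{t(1-t)}2+jt\Big(\frac{1-j}2+u\Big)-\frac{u(u+1)}2 .
\]
The last two terms lie in $\frac1{m'}\Z$. An eigenvalue $-1$ contributes $1/16$ to both sums. It occurs only when $m'$ is even, and $j^2/16\equiv1/16\pmod{\frac12\Z}$. Hence $\rho(\phi^j)\equiv j^2\rho(\phi)\equiv0\pmod{\frac1{m'}\Z}$.
\end{proof}

The following argument is taken from \cite{GHV}.

\begin{lem}\label{LLeech}
Let $M$ be an even lattice of rank $r$ without roots, and let $\phi$ be a fixed-point free isometry acting trivially on $D(M)$. Suppose that $D(M)$ is generated by at most $25-r$ elements. Then $M$ embeds with finite index in $\Lambda_h$ for some $h\in O(\Lambda)$ that restricts to $\phi$.
\end{lem}

\begin{proof}
By \cite[Corollary 1.12.3]{Ni}, $M$ embeds primitively in the Lorentzian lattice $II_{25,1}$. Extend $\phi$ by the identity on $M^\perp$. A generic timelike vector of $\R\otimes M^\perp$ is orthogonal to no root, so $\phi$ preserves a Weyl chamber. By Conway's theorem \cite[Chapter 27]{CS}, $\phi$ fixes the isotropic Weyl vector $w$ of this chamber, and $w^\perp/\Z w\cong\Lambda$. Take $h$ to be the isometry induced on this quotient.
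\end{proof}

\section{Vertex operator algebra $V_L^{\hg}$}\label{SW}

In this section, we describe the simple currents of $W=V_L^{\hg}$ and construct two kinds of automorphisms. From now on, $L$ is an even lattice of rank $\ell$ without roots, and $g$ is a fixed-point free isometry of order $n$.

\subsection{Simple currents and presentations}

The VOA $W$ is strongly rational \cite{Mi,CM}. Each irreducible $W$-module occurs in a twisted $V_L$-module \cite{DRX}, so by (T1) those other than $W$ have positive conformal weight.

The eigenspaces of $\hg$ on $V_L$ form a cyclic subgroup $H\subset J(W)$ of order $n$, with $W[H]=V_L$. By Lemma \ref{LOrder}, we may identify $\hat H=\la\hg\ra$ with $\la g\ra$. For $\phi=g^s$ we write $\hat\phi=\hg^s$. Since $g$ acts faithfully on $\h$, the group $H$ is generated by its members $X$ with $X_1\ne0$. By (S3), $\sigma\in\Aut(W)$ is extra if and only if $H^\sigma\ne H$.

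The \emph{twist} of $Y\in J(W)$ is the element of $\la g\ra$ given by the character $e^{2\pi ib(Y,\cdot)}$ of $H$. The simple currents with trivial twist form $H^\perp$. They are the eigenspaces of $\hg$ on the modules $V_{\lambda+L}$ with $(1-g)\lambda\in L$.

If $I\supset H$ is an isotropic subgroup, then $W[I]$ is a sum of distinct modules $V_{\lambda+L}$, each preserved by $\hat I$. Hence
\begin{equation}\label{EOver}
W[I]=V_N,\qquad N/L\cong I/H,\qquad (1-g)N\subset L,
\end{equation}
for an even lattice $N\supset L$. Every even lattice $N\supset L$ with $(1-g)N\subset L$ arises in this way. The group $N/L$ is killed by $n$, because $1+g+\dots+g^{n-1}=0$.

\begin{dfn}
A \emph{presentation} of $W$ is a cyclic isotropic subgroup $H'\subset J(W)$ such that $W[H']\cong V_{L'}$ for a lattice $L'$ without roots. It is of \emph{untwisted type} if $H'\subset H^\perp$, and of \emph{twisted type} otherwise. The type of an extra automorphism $\sigma$ is that of $H^\sigma$.
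\end{dfn}

For a presentation $H'$, a generator of the dual group lifts a fixed-point free isometry $g'$ of $L'$, and $W=V_{L'}^{\hg'}$. So everything proved for $H$ also applies to $H'$. We use primes for the objects attached to $H'$. If $H'=H^\sigma$, then $(L',\la g'\ra)\cong(L,\la g\ra)$ by (S3).

\begin{lem}\label{LTwist}
Let $\phi\in\la g\ra\setminus\{1\}$.
\begin{enumerate}[{\rm(1)}]
\item If $\phi$ is the twist of a simple current, then $\phi$ is trivial on $D(L)$.
\item If $\phi$ is trivial on $D(L)$, there is a simple current $Z$ with twist $\phi$ and $\wt(Z)=\rho(\phi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Y$ have twist $\phi$, and let $G\subset\la\hg\ra$ be the stabilizer of a coset $\lambda+L$. An eigenspace $M$ of $G$ on $V_{\lambda+L}$ is an irreducible $W$-module \cite{DRX}. Suppose that $G$ acts trivially on $X\in H$. Then the vertex operators of $X$ preserve $M$, so $X\boxtimes M\cong M$, and hence $b(Y,X)=0$. By duality, $\hat\phi\in G$.

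(2) The number of irreducible $\hat\phi$-twisted $V_L$-modules equals the number of $\hat\phi$-stable irreducible $V_L$-modules \cite{DLM}, which is $|D(L)|$. Their quantum dimensions are at least $1$, and the squares add up to $|D(L)|$ \cite{DRX}. So they all have quantum dimension $1$.

The graded trace of $\hg$ on $V_L$ is nonzero. By modular invariance \cite{DLM}, a suitable element of $SL_2(\Z)$ carries it to a linear combination of the graded traces of $\hg$ on the $\hg$-stable irreducible $\hat\phi$-twisted modules. Hence $\hg$ has nonzero trace on one such module $T$. Now $\hg$ sends momentum $\mu$ to momentum $g\mu$, and $g$ is fixed-point free. So $0$ is a momentum of $T$, and $T$ has lowest weight $\rho(\phi)$.

The eigenspaces of $\hg$ on $T$ are irreducible $W$-modules of quantum dimension $1$ \cite{DRX}, hence simple currents \cite{DJX}. Take for $Z$ one that meets the lowest weight space.
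\end{proof}

\subsection{Shears}

Let $N$ and $I$ be as in (\ref{EOver}), with $N/L$ cyclic of order $d$. Put $A=\hat I$. Let $f$ generate the subgroup of $A$ fixing $V_L$, and let $a\in A$ be any element restricting to $\hg$. By Lemma \ref{LOrder},
\begin{equation}\label{EA}
A=\la a\ra\times\la f\ra\cong\Z_n\times\Z_d,\qquad d\mid n .
\end{equation}

\begin{pro}\label{PShear}
If $g^k\in\Weyl(N)$, there is $u\in\Aut(V_N)$ with $uau^{-1}=a$ and $ufu^{-1}=a^kf$.
\end{pro}

\begin{proof}
The automorphism $f$ acts on the reductive Lie algebra $\fs=\g_N^a$ with fixed space $W_1=0$. So $\fs$ is abelian by (L), and $1-f$ is invertible on $\fs$. Since $a^k$ is inner, Lemma \ref{LInner} gives $a^k=\exp(2\pi iy_0)$ with $y\in\fs$. Write $y=(1-f)x$ with $x\in\fs$, and take $u=\exp(2\pi ix_0)$.
\end{proof}

Such a $u$ normalizes $A$, so it restricts to an automorphism of $W=V_N^A$. We call this automorphism a \emph{shear}. The map $u$ carries $V_L=V_N^f$ onto $V_N^{a^kf}$, so the shear is extra if $g^k\neq1$.

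\subsection{Reflections}

The next proposition follows the argument of \cite{PPV} and \cite[Theorems 1 and 2]{Vo}. We need it for an arbitrary simple current, together with the action on all of $J(W)$.

\begin{pro}\label{PRefl}
Let $Z\in J(W)$ with $0<\wt(Z)<1$. Then $\wt(Z)=1-1/k$ for an integer $k$ with $kZ=0$. There is an automorphism $r_Z$ of $W$ such that
\[
X^{r_Z}=X+k\,b(X,Z)\,Z\qquad(X\in J(W)).
\]
Conjugation in $\Aut(W)$ permutes the $r_Z$ in the same way as $\Aut(W)$ permutes the $Z$.
\end{pro}

\begin{proof}
Define $k\in\Q$ by $\wt(Z)=1-1/k$, and let $\beta$ be a vector of norm $2/k$. Put $\gamma=t\beta$, where $t$ is a sufficiently divisible positive integer. Then $Z\otimes V_{\beta+\Z\gamma}$ is an isotropic simple current of $W\otimes V_{\Z\gamma}$. It gives a strongly rational VOA
\[
U=\bigoplus_{j\in\Z}(jZ)\otimes M(1,j\beta),
\]
where $M(1,\lambda)$ is the Heisenberg module of charge $\lambda$.

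The Lie algebra $U_1$ is reductive \cite{DM}. It has a nonzero part of charge $\beta$. Its part of charge $0$ is $\C\beta$, because $W_1=0$. Hence $U_1\cong\mathfrak{sl}_2$, with roots $\pm\beta$ and coroot $k\beta$. Let $s\in\Aut(U)$ be a Weyl element. It sends $\beta$ to $-\beta$, so it preserves the commutant $W$ of $\beta$. Let $r_Z$ be its restriction to $W$. The element $s$ is unique up to $\exp(\C\beta_0)$, which is trivial on $W$, and $U$ is unique by (S1). This proves the last assertion.

Let $X\in J(W)$, and choose $x\in\Q$ with $2x/k+b(X,Z)\in\Z$. By (S2),
\[
\bigoplus_{j\in\Z}(X+jZ)\otimes M(1,(x+j)\beta)
\]
is an untwisted $U$-module. Its weight spaces are finite-dimensional $\mathfrak{sl}_2$-modules. So $2x\in\Z$, and $s$ acts on the module, sending charge $x\beta$ to charge $-x\beta$. Therefore $X^{r_Z}=X-2xZ$. The choice $X=W$, $x=k/2$ shows that $k\in\Z$ and $kZ=0$. In general $-2x\equiv k\,b(X,Z)\pmod k$.
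\end{proof}

\begin{cor}\label{CRefl}
Let $\phi\in\la g\ra$ have order $m>1$ and act trivially on $D(L)$. If $\rho(\phi)<1$, then $\rho(\phi)=1-1/k$ with $m\mid k$. If moreover $k=m$, then $W$ has an extra automorphism of twisted type.
\end{cor}

\begin{proof}
Take $Z$ from Lemma \ref{LTwist} (2), and let $X$ generate $H$. Then $b(X,Z)$ has order $m$, and $kZ=0$ gives $m\mid k$. If $k=m$, then $X^{r_Z}=X+cZ$ with $c$ prime to $m$. Its twist is $\phi^c\ne1$.
\end{proof}

\section{Automorphism group of $V_L^{\hg}$}\label{SAut}

In this section, we study the orbit of $H$ under $\Aut(W)$, treating the two types of presentations in turn.

\subsection{Presentations of untwisted type}

Let $\mathcal N$ be the set of even lattices $N\supset L$ such that $N/L$ is cyclic, $(1-g)N\subset L$, and $g^{n/d}\in\Weyl(N)$ for $d=|N/L|$. Note that $L\in\mathcal N$. For $d\mid n$, set
\[
\nu(d)=\#\{j\in\Z_d\mid\gcd(j,d,n/d)=1\}.
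\]

\begin{thm}\label{TUntw}
If $H'$ is a presentation of untwisted type, then $W[H+H']=V_N$ for some $N\in\mathcal N$. Each $N\in\mathcal N$ arises from exactly $\nu(|N/L|)$ such presentations, and each of these is conjugate to $H$ by a shear.
\end{thm}

\begin{proof}
Apply (\ref{EOver}) and (\ref{EA}) to $I=H+H'$. Let $A'\subset A$ be the subgroup fixing $W[H']$. Exchanging $H$ and $H'$ in (\ref{EA}) gives $A\cong\Z_{|H'|}\times\Z_{|A'|}$, where $|A'|$ divides $|H'|$. By the uniqueness of invariant factors, $|A'|=d$. Since $A'\cap\la f\ra=1$, the group $A'$ has a unique generator of the form $a^{n/d}f^j$ with $j\in\Z_d$. The quotient $A/A'$ is cyclic, which means that $\gcd(j,d,n/d)=1$.

The subalgebra $\g_N^{A'}=W[H']_1$ is abelian of dimension $\ell$, so it is a Cartan subalgebra by (L). An automorphism of $V_N$ fixing a Cartan subalgebra pointwise is inner. Hence $a^{n/d}f^j$ is inner, $g^{n/d}\in\Weyl(N)$, and $N\in\mathcal N$.

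Conversely, let $N\in\mathcal N$ and $A'=\la a^{n/d}f^j\ra$ with $\gcd(j,d,n/d)=1$. By the Chinese remainder theorem, there is an $i$ such that $j-in/d$ has an inverse $t$ modulo $d$. Put $a_1=af^i$. Then $A'=\la a_1^{tn/d}f\ra$. Proposition \ref{PShear}, applied to $a_1$, gives a shear carrying $V_L$ onto $V_N^{A'}$. So $V_N^{A'}=W[H']$ for a conjugate $H'$ of $H$. We have $W[H+H']=V_N$, because $A'\cap\la f\ra=1$. Distinct $j\in\Z_d$ give distinct $H'$.
\end{proof}

\begin{cor}\label{CB}
The following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item Condition {\rm(B)} holds.
\item There is an even lattice $N\supset L$ with $N/L$ cyclic, $(1-g)N\subset L$ and $\Weyl(N)\cap\la g\ra\ne1$.
\item $W$ has an extra automorphism of untwisted type.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (ii) by Theorem \ref{TUntw}. Assume (ii), and choose a prime $p$ with $g^{n/p}\in\Weyl(N)$. The shear with $k=n/p$ gives (iii). For the resulting presentation $H'$, the VOA $W[H+H']$ is the fixed-point subVOA of $\la f\ra\cap\la a^{n/p}f\ra=\la f^p\ra$ in $V_N$. Its lattice contains $L$ with index $p$, and belongs to $\mathcal N$ by Theorem \ref{TUntw}. This is (i).
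\end{proof}

The next proposition explains the name of (B). In the notation of \cite{LS}, it says that $N_\phi=L_A(C)$ and $L_\phi=L_B(C)$ for a code $C$ over $\Z_p$.

\begin{pro}\label{PConstB}
Let $p$ and $N$ be as in {\rm(B)}, and put $\phi=g^{n/p}$. The roots of $N_\phi$ form a system of type $A_{p-1}^t$ that spans $\R\otimes L_\phi$, and $\phi$ acts on each component as a Coxeter element. For the Weyl vector $w$ of a suitable base,
\[
L_\phi=\{\alpha\in N_\phi\mid(\alpha,w)\in p\Z\}.
\]
\end{pro}

\begin{proof}
Write $f=\sigma_x$ with $x$ real. Let $R$ be an irreducible component of the root system of $N$, and let $x_R$ be the projection of $x$ to its span. Since $L$ has no roots, $x_R$ lies in the interior of an alcove.

Let $c$ generate the stabilizer of $R$ in $\la g\ra$. It fixes no nonzero vector in the span of $R$. Since $c$ is trivial on $N/L$, the vector $x_R-cx_R$ is a coweight. So the affine map $y\mapsto cy+x_R-cx_R$ preserves the alcove, and $x_R$ is its only fixed point. Hence it permutes the vertices of the alcove in a single cycle, and $x_R$ is the barycenter.

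It follows that $R$ has type $A_{k-1}$ for some $k$ and that $c$ acts as a Coxeter element. Moreover, $x_R\in w_R/k+\Z R$ for the Weyl vector $w_R$ of some base. Since $f$ has order $p$, we get $k=p$.

The element $\phi\in\Weyl(N)$ preserves $R$, so it acts on $R$ as a power of $c$. This power is trivial or a Coxeter element. Also, $\phi$ is trivial on the orthogonal complement of the roots. The assertions follow by summing over the components moved by $\phi$.
\end{proof}

\subsection{Presentations of twisted type}

Let $H'=\la Y\ra$ be a presentation of twisted type. Let $\phi$ be the twist of $Y$, and $m>1$ its order. Put
\[
K=H'\cap H^\perp=mH',\qquad K'=H\cap H'^\perp=mH .
\]
Then $W[K']=V_L^{\hat\phi}$ has weight one space $\h^\phi$. Applying (\ref{EOver}) to $H$ and to $H'$, we write
\[
W[H+K]=V_N,\qquad W[H'+K']=V_{N'} .
\]
Both $N/L$ and $N'/L'$ are cyclic.

\begin{pro}\label{PTw}
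\begin{enumerate}[{\rm(1)}]
\item Some member of $H'$ has a nonzero weight one space and a twist $\psi\ne1$. Every such twist $\psi$ is trivial on $D(L)$ and has $\rho(\psi)\le1$.
\item Suppose that $H'$ is conjugate to $H$ and that {\rm(B)} fails. Then $m\rho(\phi)\in\Z$.
\item Under the hypotheses of {\rm(2)}, some $\psi$ in {\rm(1)} has $\rho(\psi)\in\{1-1/|\psi|,\,1\}$. If $m$ is odd, this holds for every $\psi$ in {\rm(1)}.
\end{enumerate}
\end{pro}

\begin{proof}
(1) The group $H'$ is generated by its members with nonzero weight one space, so one of them has nontrivial twist. Apply Lemma \ref{LTwist} (1) and (T1).

(2) Let $x\in\R\otimes L^\phi$ satisfy $(x,L)\subset\Z$. Since $x\in W[K']_1$, we can form the inner automorphism $e=\exp(2\pi ix_0)$ of $V_{N'}$. It is trivial on $W[K']\subset V_L$. By (S1), it belongs to the dual group of $H'+K'$, so it restricts on $V_{L'}$ to a power of $\hg'$.

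The corresponding power of $g'$ lies in $\Weyl(N')$, because $e$ is inner. Condition (B) fails for $(L',g')$, so this power is trivial by Corollary \ref{CB}. Thus $e$ is trivial on both $W[H']$ and $W[K']$, and therefore on $V_{N'}$.

Consider the $\hat\phi$-twisted $V_L$-module $T=\bigoplus_{X\in H}(Y+X)$. By (S2), its $W[K']$-submodule $\bigoplus_{X\in K'}(Y+X)$ also occurs in $V_{N'}$. A momentum $\mu$ of this submodule therefore satisfies $(x,\mu)\in\Z$ for every $x$ as above. These $x$ form the dual lattice of $P_\phi(L)$, so $\mu\in P_\phi(L)$. By (T1), $0$ is a momentum of $T$, and the weights of $T$ lie in $\rho(\phi)+\frac1m\Z$. Since $Y\subset T$ has integral weights, $m\rho(\phi)\in\Z$.

(3) If $m$ is odd, every $\psi$ in (1) equals $\phi^j$ for some odd $j$. If $m$ is even, then $(jY)_1\ne0$ for some odd $j$, because the members with nonzero weight one space generate $H'$. In that case take $\psi=\phi^j\neq1$. In both cases, Lemma \ref{LRho} (2) gives $|\psi|\rho(\psi)\in\Z$. If $\rho(\psi)<1$, then $\rho(\psi)=1-1/k$ with $|\psi|$ dividing $k$, by Corollary \ref{CRefl}. Hence $k=|\psi|$.
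\end{proof}

When the twist has prime order, the borderline case leads to the Leech lattice.

\begin{pro}\label{PPrime}
Suppose that $H'$ is conjugate to $H$, that $m=p$ is prime, and that $\rho(\phi)=1$. Then $p\in\{2,3,5\}$ and $(N_\phi,\phi)\cong(\Lambda_h,h)$, where $h\in O(\Lambda)$ has cycle shape $2^{16}/1^8$, $3^9/1^3$ or $5^5/1$ respectively. Moreover, let $0<j<p$. The lowest weight space of the twisted $V_N$-module
\[
T_j=\bigoplus_{X\in H+K}(jY+X)
\]
is an eigenspace of $g'^{\,n/p}$ on $\h'$, and each nontrivial eigenspace arises from exactly one $j$.
\end{pro}

\begin{proof}
Put $r=\rank L_\phi$. By Lemma \ref{LRho} (1), $r=24p/(p+1)$. As $p-1$ divides $r$, the pair $(p,r)$ is $(2,16)$, $(3,18)$ or $(5,20)$.

Let $\phi'\in\la g'\ra$ be the twist, with respect to $H'$, of a generator of $H$. It also has order $p$, so the hypotheses are symmetric in $H$ and $H'$. Set
\[
\fm=\bigoplus_{0<j<p}\ \bigoplus_{X\in K+K'}(jY+X)_1\ \subset\ \g_{N'} .
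\]
This is the sum of the nontrivial eigenspaces of a lift of $\phi'$ on $\g_{N'}$. In particular it contains the $r$-dimensional space $(1-\phi')\h'$.

Since $\rho(\phi^j)=1$, the vectors of $\fm$ have momentum zero by (T1). That is, $[\h^\phi,\fm]=0$. On the other hand, $\h^\phi=W[K']_1$ is the fixed subalgebra of a finite cyclic group acting on $\g_{N'}$. By (L), its centralizer has dimension $\ell$. This centralizer contains $\h^\phi\oplus\fm$, so $\dim\fm\le r$. Thus $\fm=(1-\phi')\h'$.

It follows that $\phi'$ fixes every root of $N'$, so $N'_{\phi'}$ has no roots. By symmetry, $M=N_\phi$ has no roots. The $j$-th summand of $\fm$ is $(T_j)_1$, which proves the statement on $T_j$. In particular, the lowest weight space of $T_1$ has dimension $r/(p-1)$.

We have $(1-\phi)N^*\subset(1-\phi)L^*\subset L$, so $\phi$ is trivial on $D(N)$ and on $D(M)$. By (T2),
\[
\Big(\frac r{p-1}\Big)^2=|M/(1-\phi)M^*|=\frac{p^{r/(p-1)}}{|D(M)|}.
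\]
Hence $|D(M)|=2^8$, $3^5$ or $5^3$. By Lemma \ref{LLeech}, $M$ has finite index in some $\Lambda_h$, and $h$ has the stated cycle shape. The determinant of $\Lambda_h$ is also $2^8$, $3^5$ or $5^3$ \cite{HL}. So $M=\Lambda_h$.
\end{proof}

\subsection{Main results}

We now combine the two preceding subsections.

\begin{thm}[Main result 1]\label{TMain1}
Let $L$ be an even lattice without roots, and $g$ a fixed-point free isometry of any order.
\begin{enumerate}[{\rm(1)}]
\item $V_L^{\hg}$ has an extra automorphism of untwisted type if and only if {\rm(B)} holds.
\item If {\rm(R)} holds, then $V_L^{\hg}$ has an extra automorphism of twisted type.
\item If $V_L^{\hg}$ has an extra automorphism, then {\rm(B)}, {\rm(R)} or {\rm(E)} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) are Corollaries \ref{CB} and \ref{CRefl}. If (B) fails, an extra automorphism has twisted type by (1). Then Proposition \ref{PTw} (3) gives (R) or (E).
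\end{proof}

The hypothesis of the next theorem holds, for example, if $g$ acts faithfully on $D(L)$. It also holds if every element of prime order in $\la g\ra$ has a coinvariant lattice of rank at least $29$.

\begin{thm}[Main result 2]\label{TMain2}
Suppose that $\rho(\phi)>1$ for every $\phi\in\la g\ra\setminus\{1\}$ acting trivially on $D(L)$.
\begin{enumerate}[{\rm(1)}]
\item $\Aut(V_L^{\hg})$ is generated by $N_{\Aut(V_L)}(\la\hg\ra)/\la\hg\ra$ and the shears, and
\[
|\Aut(V_L^{\hg})|=\frac{\det(1-g)\,|N_{O(L)}(\la g\ra)|}{n}\sum_{N\in\mathcal N}\nu(|N/L|).
\]
\item Let $g'$ be a fixed-point free isometry of an even lattice $L'$ without roots. Then $V_L^{\hg}\cong V_{L'}^{\hg'}$ if and only if some isometry $L\to L'$ carries $\la g\ra$ to $\la g'\ra$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{PTw} (1), every presentation has untwisted type. By Theorem \ref{TUntw}, there are $\sum_N\nu(|N/L|)$ presentations, each conjugate to $H$ by a shear. The stabilizer of $H$ is given by (S3). By Lemma \ref{LOrder}, $N_{\Aut(V_L)}(\la\hg\ra)$ maps onto $N_{O(L)}(\la g\ra)$. The kernel is $\{\sigma_x\mid(1-g)x\in L^*\}$, of order $\det(1-g)$. This proves (1).

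An isomorphism as in (2) gives a presentation, which is conjugate to $H$. So the pairs are isometric by (S3). The converse follows from Lemma \ref{LOrder}.
\end{proof}

For $n=2$ we have $\nu(2)=2$, and the sum in (1) is the size of the orbit found in \cite[Theorem 3.15]{Sh}.

\section{Examples}\label{SEx}

In this section, we settle the case (E) for two classes of isometries and give examples. Both classifications use the following lemma.

\begin{lem}\label{LFrames}
Let $(M,h)$ be one of the three pairs $(\Lambda_h,h)$ in Proposition \ref{PPrime}. Then $h\in\Weyl(M+\Z\lambda)$ for every $\lambda\in M^*\setminus M$ with $(\lambda,\lambda)\in2\Z$. The number of these lattices $M+\Z\lambda$ is prime to $p$.
\end{lem}

\begin{proof}
By \cite[Main Corollary 2]{LS}, $V_M^{\hat h}$ has an extra automorphism of twisted type. It is shown in \cite[Section 3.3]{LS} that each such $V_{\lambda+M}$ then contains a conjugate of a nontrivial eigenspace of $\hat h$ on $V_M$. For $p=2$, see also \cite[Section 4.3]{Sh}. Now apply Theorem \ref{TUntw}. The numbers of isotropic lines in $D(M)$ are $135$, $40$ and $6$.
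\end{proof}

\subsection{Isometries of order prime to $6$}

\begin{thm}\label{TSix}
Suppose that $\gcd(n,6)=1$. Then $V_L^{\hg}$ has an extra automorphism if and only if one of the following holds.
\begin{enumerate}[{\rm(i)}]
\item Condition {\rm(B)} holds.
\item For some $\phi\in\la g\ra$, we have $(L_\phi,\phi)\cong(\Lambda_h,h)$, where $h\in O(\Lambda)$ has cycle shape
\[
1^45^4,\qquad1^37^3,\qquad1^211^2,\qquad1\cdot23\qquad\text{or}\qquad1\cdot35/(5\cdot7).
\]
\end{enumerate}
\end{thm}

\begin{proof}
We first find all $\phi\in\la g\ra$ of order $m>1$ that are trivial on $D(L)$ and have $\rho(\phi)\in\{1-1/m,1\}$. By Lemma \ref{LRho} (1), a factor $\Phi_d$ with $d>1$ prime to $6$ contributes at most $1$ only in the following cases:
\[
\begin{array}{c|ccccccccc}
d&5&7&11&13&17&19&23&25&35\\\hline
\text{contribution}&1/5&2/7&5/11&7/13&12/17&15/19&22/23&21/25&34/35
\end{array}
\]
If $\Phi_{25}$ or $\Phi_{35}$ occurs, it is the only factor on $L_\phi$, and $\Phi_{25}$ gives the wrong value. Otherwise $\rho(\phi)$ is the sum of the values of $\rho$ on the primary parts of $\phi$. Each of these is at least $4/5$ by Corollary \ref{CRefl}. So $m=p$ is prime, and the characteristic polynomial on $L_\phi$ is $\Phi_p^t$ with $t(p^2-1)/24\in\{p-1,p\}$. We obtain
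\[
\Phi_5^4,\ \Phi_7^3,\ \Phi_{11}^2,\ \Phi_{23},\ \Phi_{35}\quad\text{if }\rho(\phi)=1-1/m,\qquad\qquad\Phi_5^5\quad\text{if }\rho(\phi)=1 .
\]

In the first five cases, $D(L_\phi)$ embeds in $L_\phi/(1-\phi)L_\phi$. This group is $\Z_p^t$, or trivial for $\Phi_{35}$. By Lemma \ref{LLeech}, $L_\phi$ has finite index in some $\Lambda_h$ with $h$ as in (ii). The determinant of $\Lambda_h$ is $p^t$, or $1$ in the last case \cite{HL}, so $L_\phi=\Lambda_h$. Conversely, (ii) implies (R). Thus (ii) is equivalent to (R).

It remains to derive a contradiction from an extra automorphism when (B) and (R) fail. By Proposition \ref{PTw} (3) and the list above, every twist $\psi$ in Proposition \ref{PTw} (1) has order $5$ and $\rho(\psi)=1$. These twists generate $\la\phi\ra$. So Proposition \ref{PPrime} applies with $p=5$, and $N_\phi=\Lambda_h$ has rank $20$.

Let $5^a$ be the exact power of $5$ dividing $n$. The eigenvalues of $g$ on $N_\phi$ have orders divisible by $5^a$ and prime to $6$, and degrees at most $20$. Hence $g$ has order $5^a$ on $N_\phi$, and $a\le2$.

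The fixed lattice $\Lambda^h$ is $\sqrt5A_4^*$ \cite{HL}. Its isometry group $2\times S_5$ maps isomorphically onto the orthogonal group of its discriminant form, which has order $240$. So every isometry of $\Lambda_h$ extends to $\Lambda$. Since $O(\Lambda)$ has no element of order $25$ \cite{ATLAS}, we get $a=1$.

Now $N/L$ is a quotient of $K$, whose order $n/5$ is prime to $5$. Since $D(L_\phi)$ is a $5$-group, $L_\phi=N_\phi$. The space $\R\otimes L_\phi$ is the fixed space of $g^5$, which has order $n/5$. So $L/(L_\phi\oplus L^\phi)$ is killed both by $5$ and by $n/5$, and $L=L_\phi\oplus L^\phi$. Finally, $g$ acts on $L_\phi$ as a power of $\phi$. By Lemma \ref{LFrames}, any nonzero isotropic coset of $L_\phi$ shows that (B) holds. This is the required contradiction.
\end{proof}

\subsection{Completely fixed-point free isometries}

We use the following facts on $\BW$ from \cite{CS} and \cite[Section 4.3]{Sh}. It is the coinvariant lattice of the class $2^{16}/1^8$. We have $2\BW^*\subset\BW$, and all vectors of $\BW^*$ have integral norm. The group $O(\BW)$ acts on $D(\BW)$ as $\Omega_8^+(2)$, with kernel $2^{1+8}_+$.

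\begin{thm}\label{TCfpf}
Suppose that $g$ is completely fixed-point free. Then $V_L^{\hg}$ has an extra automorphism if and only if {\rm(B)}, {\rm(R)} or the following condition holds.
\begin{itemize}
\item[{\rm(X)}] $L=\{x\in\BW\mid(x,v)\in2\Z\}$ for some $v\in\BW$ with $(v,v)\equiv2\pmod4$. Moreover, $g$ preserves $\BW$, $4\mid n$, and $g^{n/4}$ acts trivially on $D(\BW)$.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Sufficiency of} (X). Put $N=\BW$, $\psi=g^{n/4}$ and $f=\sigma_{v/2}$. Extend $\hg$ to $V_N$, where it commutes with $f$. We have $\psi^2=-1$ and $\rho(\psi)=3/4$. Let $W_0=V_N^{\hat\psi}$, and let $H_0\subset J(W_0)$ be the group of eigenspaces of $\hat\psi$ on $V_N$.

Lemma \ref{LTwist} (2), applied to $(N,g)$, gives a simple current of $V_N^{\hg}$ with twist $\psi$ and weight $3/4$. It induces a $\hg$-stable simple current $Z$ of $W_0$ with the same twist and weight. Put $Z'=Z^f$. This is also $\hg$-stable with twist $\psi$.

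We claim that $b(Z,Z')=0$. Put $\alpha=(1-\psi)v/2\in N^*$. Let $S\in J(W_0)$ be contained in $V_{\mu+N}$. On $V_{\mu+N}$, the commutator of $\sigma_{v/2}$ and $\hat\psi$ is the scalar $e^{2\pi i(\alpha,\mu)}=\pm1$. Hence $S^f-S\in H_0$ and $b(Z,S^f-S)=(\alpha,\mu)$. Since $f$ preserves $b$,
\[
b(Z'-Z,S^f)=b(Z,S)-b(Z,S^f)=(\alpha,\mu)\quad\text{in }\tfrac12\Z/\Z .
\]
This holds for all $\mu\in N^*$, so the untwisted simple current $Z'-Z$ lies in $V_{\alpha+N}$. The norm $(\alpha,\alpha)=(v,v)/2$ is odd. Therefore
\[
b(Z,Z')=q(Z)+q(Z')-q(Z'-Z)=\tfrac34+\tfrac34-\tfrac12\equiv0 .
\]

By Proposition \ref{PRefl}, $r_Z$ fixes $Z'$, so $r_Z$ and $r_{Z'}$ commute. Their product $\tau$ then commutes with $\hg$ and $f$ on $W_0$, and restricts to $W=W_0^{\la\hg,f\ra}$. Choose $X\in H_0$ with $b(X,Z)=1/4$. Then $X^\tau=X+Z+Z'$ has twist $-1$. The module $X$ contains a member of $H$, whose $\tau$-conjugate therefore has twist $-1$. So $\tau|_W$ is extra.

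\medskip

\emph{Necessity.} Suppose that (B) and (R) fail and that $H'=H^\sigma\ne H$. Then $H'$ has twisted type, and we use the notation of Section 3.2.

Since $g'$ is completely fixed-point free, $Y_1\ne0$. Proposition \ref{PTw} (1), (2) and Corollary \ref{CRefl} give $\rho(\phi)=1$. Put $e=m^2/\rad(m)$. By Lemma \ref{LRho} (1), $\ell\,(e-(-1)^{\omega(m)})=24e$, so $e-(-1)^{\omega(m)}$ divides $24$. This forces $m$ to be a prime $p$, as was also observed in \cite{CL2}.

By Proposition \ref{PPrime}, $N=N_\phi$ is one of three lattices, with $(p,\ell)=(2,16)$, $(3,18)$ or $(5,20)$. Since $\phi$ is trivial on $D(L)$, this group has exponent dividing $p$. So $|N/L|\in\{1,p\}$.

\emph{Step 1: $n$ is a power of $p$.} Suppose that a prime $p_1\ne p$ divides $n$. The $p_1$-part of $H'$ lies in $K$, and $K/(K\cap H)\cong N/L$ is a $p$-group. So $H$ and $H'$ have the same $p_1$-part. An element $c$ of order $p_1$ in the dual group of $H+H'$ therefore acts without nonzero fixed vectors on both $\h$ and $\h'$. Its trace on $\h'$ is $-\ell/(p_1-1)$.

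The element $c$ fixes only $0$ in the $p$-group $N/(1-\phi)N^*$. By (T2), it has trace $1$ on the endomorphism algebra of the lowest weight space of $T_j$. So its trace on that space has absolute value $1$. These $p-1$ spaces add up to $\h'$, whence $\ell\le(p-1)(p_1-1)$. But $(p-1)(p_1-1)$ divides $\ell$, so equality holds. The only solution is $p=2$, $p_1=17$, and $17$ does not divide $|O(\BW)|$.

\emph{Step 2: $L\ne N$.} Otherwise the $p$-group $\la g\ra$ would preserve one of the lattices in Lemma \ref{LFrames}. It would act trivially on the quotient of that lattice by $L$, and (B) would hold.

\emph{Step 3: $p=2$.} Let $\bar Y=\bigoplus_{X\in K'}(Y+X)$, a simple current of $V_L^{\hat\phi}$. Then $p\bar Y$ lies in $V_{\lambda+L}$, where $\lambda$ generates $N/L$. By Lemma \ref{LOrder}, some lift $\theta$ of $-1$ commutes with $\hat\phi$. The simple current $\bar Y^\theta-\bar Y$ is untwisted, so $p(\bar Y^\theta-\bar Y)$ lies in $V_L$. It also equals $(p\bar Y)^\theta-p\bar Y$, which lies in $V_{-2\lambda+L}$. Hence $2\lambda\in L$, and $p=2$.

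\emph{Step 4: {\rm(X)} holds.} Now $N=\BW$ and $L=\{x\in N\mid(x,v)\in2\Z\}$ with $v/2\in L^*$. Since $2L^*\subset L$, we have $v\in N$. If $(v,v)\in4\Z$, then $L$ is $2$-elementary totally even, and $J(V_L^{\hat\phi})$ has exponent $2$ by \cite[Proposition 3.4]{Sh}. This contradicts $2\bar Y\ne0$. So $(v,v)\equiv2\pmod4$.

The subgroup $H\cap H'$ has index $2$ in $K$, hence index $4$ in $H$ and in $H'$. So $4\mid n$, and the dual group of $H+H'$ contains an element $f'$ that is trivial on $H'$ and acts on $\h$ as $g^{n/4}$. It fixes $\h'$ pointwise, so it is inner on $V_{N'}$ and fixes each irreducible $V_{N'}$-module.

Put $U=W[K+K']$, and write $V_N=U\oplus X_0$ and $V_{N'}=U\oplus Y_0$. In $J(U)$, the elements $X_0$ and $Y_0$ have order $2$, and $b(X_0,Y_0)=1/2$. Hence there are $f'$-equivariant isomorphisms
\[
D(N)\cong X_0^\perp/\la X_0\ra\cong\la X_0,Y_0\ra^\perp\cong Y_0^\perp/\la Y_0\ra\cong D(N').
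\]
Since $f'$ is trivial on $D(N')$, the isometry $g^{n/4}$ is trivial on $D(N)$.
\end{proof}

\subsection{Three examples}

\begin{exa}\label{ERank2}
Let $L=(2\Z)^2\subset\R^2$, and let $g$ be the rotation through $\pi/2$. Then (B) holds with $N=L+\Z(1,1)\cong A_1\oplus A_1$.

The shear can be seen directly in $\Aut(V_N)=PGL_2(\C)\wr\Z_2$. Let $P,Q\in SO(3)$ be half-turns about perpendicular axes, and let $s$ exchange the two factors. Then $f=(Q,Q)$ and $\hg=(P,1)s$, so $\hg^2=(P,P)$. The quarter-turn about the axis of $P$, applied in both factors, commutes with $\hg$ and conjugates $f$ to $\hg^2f$.

Thus $V_L^{\hg}$ has an extra automorphism. According to the arXiv versions of \cite{CL1,CL2}, an isometry with $g^2=-1$ could give one only for $\sqrt2E_8$ and $\BW$, or for $\Lambda$ and its coinvariant lattices.
\end{exa}

\begin{exa}\label{EX}
Let $v\in\BW$ have norm $6$, and define $L$ as in (X). Let $g$ be an element of order $4$ in $2^{1+8}_+$. Then $(1-g)\BW=2\BW^*\subset L$, so $g$ preserves $L$, and (X) holds. We check that (B) and (R) both fail.

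The vector $(1-g)v/2$ has odd norm, so $g$ is not trivial on $D(L)$. Since $\rho(-1)=1$, condition (R) fails.

Condition (B) would give orthogonal roots $\alpha_1,\dots,\alpha_{16}\in L^*$ with $\alpha_i\pm\alpha_j\in L$. The integers $c_i=(v,\alpha_i)$ would then all have the same parity, and $(v,v)=\frac12\sum c_i^2$. If they are odd, this norm is divisible by $4$. If they are even, then $v=\sum(c_i/2)\alpha_i$, and $\sum c_i/2$ is even because $\alpha_1\notin\BW$. Again the norm is divisible by $4$. This contradicts $(v,v)=6$.

So (E) cannot be removed from Theorem \ref{TMain1} (3). Nor is (E) sufficient. The same lattice with the isometry $-1$ satisfies (E), but has no extra automorphism by Theorem \ref{TCfpf}.
\end{exa}

\begin{exa}\label{ESix}
Let $L=\BW$. Write $D(L)$ as an orthogonal sum of four anisotropic planes. Let $h\in O(L)$ have order $3$, rotate three of the planes, and fix the fourth pointwise. Then $g=-h$ is fixed-point free of order $6$. It fixes no nonzero isotropic coset, so (B) fails. Its only nontrivial power acting trivially on $D(L)$ is $-1$, so (R) fails.

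Let $V_L^\pm$ be the eigenspaces of $\hg^3$. By \cite[Section 4.3]{Sh}, $\Aut(V_L^+)$ acts on the $10$-dimensional quadratic space $J(V_L^+)$ as $\Omega_{10}^+(2)$, with kernel $2^{16}$. The fixed space of $\hg^2$ is $4$-dimensional of minus type and contains $V_L^-$. The group $\Omega_4^-(2)$ of this space moves $V_L^-$. Since $\hg^2$ has odd order and the kernel is a $2$-group, some $\tau\in\Aut(V_L^+)$ commutes with $\hg^2$ and moves $V_L^-$.

The restriction of $\tau$ to $W$ is extra. Otherwise, by (S1), $\tau$ would differ by a power of $\hg^2$ from the restriction of an automorphism of $V_L$, and would fix $V_L^-$. This pair $(L,g)$ lies in the range that the theorems above leave undecided.
\end{exa}

\end{document}
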